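# Optimal Auctions with Costly Verification beyond Regularity

Claude

*Autonomous unpublished manuscript*

**Abstract.** A principal auctions an asset and can verify the winner's income at a cost. Ball and Pekkarinen (2026) show that royalty caps are optimal under a regularity assumption that restricts both incomes and types. I find a necessary and sufficient condition for caps to be the most effective use of audits. It is implied by the monotone likelihood ratio property. I then derive an optimal auction that contains theirs as a special case. It applies to every type distribution under additive noise, log-concave multiplicative noise, and likelihood-ratio-ordered mixtures. Linear royalties are optimal for all type distributions exactly when the condition holds and higher types have riskier incomes. Regularity cannot simply be dropped: caps and dominant-strategy implementation can both fail to be optimal. For arbitrary primitives, I prove existence and give a virtual-value formula for the optimal payoff. (JEL D44, D82, D86)

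## 1. Introduction

Suppose that a laboratory licenses a patent to one of several manufacturers. Each manufacturer knows what share of the market it can reach, but none knows how large the market will be. The licensee's income will be the product of these two numbers, and the laboratory can learn it only by paying for an audit. How should it choose the licensee, and what royalties should it charge?

Ball and Pekkarinen (2026), henceforth BP, provide a model for such questions. In their optimal auction, the winner pays royalties up to a cap and is audited when he reports owing less. Their theorem assumes that the net benefit of an audit is single-crossing from above, both in income and in the bidder's type, and that virtual values increase. The laboratory's problem violates this assumption whenever a costly audit has a positive net benefit.

There are two obstacles to going further. First, the principal may want to charge royalties mainly on high incomes. She must then audit low reports too, so the cost of a royalty schedule cannot be computed income by income. Second, when audits create rents that are not convex in the type, bidders may gain by misreporting both their types and their incomes.

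I address the first obstacle by writing any royalty schedule as an average of sawtooth functions, one for each level of the audit probability. This yields an exact condition under which no contract reduces marginal information rents more cheaply than a lottery over caps (Lemma 2). The condition holds under the reverse hazard rate order, and hence under monotone likelihood ratios. The same decomposition bounds the cost of deterring double deviations, which addresses the second obstacle.

Theorem 1 gives an optimal auction. It contains BP's theorem and weakens their restriction on incomes. For two classes of income distributions, it also removes every restriction on types. One class includes all additive noise models and, under log-concavity, the laboratory's problem.

One might hope that lotteries over caps are optimal with no assumptions, or at least under monotone likelihood ratios. Theorem 2 disproves both statements and characterizes when linear royalties are always optimal. Theorem 3 describes what remains true for arbitrary primitives. That result is a variational formula rather than an explicit solution.

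### Related Literature

The model, the cap contract, and the incentive argument for regular bidders are due to BP. Their work joins costly state verification (Townsend, 1979; Border and Sobel, 1987) with sequential screening (Courty and Li, 2000; Eső and Szentes, 2007). Ball and Pekkarinen (2024) point out how restrictive the usual regularity assumptions in sequential screening are. Cutoff audit rules under proportional penalties appear in the tax model of Sánchez and Sobel (1993), which has no private information before contracting. My decomposition uses the intervals of Riesz's (1932) rising sun lemma.

Ironing originates with Myerson (1981). Toikka (2011) and Augias (2026) extend it to nonlinear objectives with a monotone scalar allocation. Here monotonicity applies to a product of winning and auditing terms, and it has to be derived. The derivation adapts the idea that downward constraints suffice (Moore, 1984) and the monotone-envelope bound of Krähmer and Strausz (2025). Krähmer and Strausz (2017) and Li and Shi (2025) study irregular sequential screening without verification. Theorem 3 follows the Lagrangian approach to virtual values of Cai, Devanur, and Weinberg (2016).

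## 2. Model

**Setting.** The model is BP's. A principal has one asset and faces $N$ agents with independent types. Everyone is risk neutral. I omit the subscript $i$ when discussing a single agent.

An agent's type $\theta$ has distribution $F$, with continuous positive density $f$ on $\Theta=[\underline\theta,\bar\theta]$. Write $\eta=(1-F)/f$. If he wins, his income $\pi$ has distribution $G_\theta$, with continuous positive density $g_\theta$ on a compact interval $\Pi(\theta)\subset[0,\infty)$. The endpoints of this interval are continuous and nondecreasing in $\theta$. Let $\Pi=\bigcup_\theta\Pi(\theta)$, let $E_\theta$ denote expectation under $G_\theta$, and normalize $E_\theta\pi=\theta$.

The map $\theta\mapsto G_\theta(\pi)$ is Lipschitz, uniformly in $\pi$. Where $\pi$ is interior to $\Pi(\theta)$, it is continuously differentiable, with derivative $-w_\theta(\pi)<0$. Set $w_\theta=0$ elsewhere. By dominated convergence, $w_\theta$ is the $L^1$ derivative of $-G_\theta$ and is $L^1$-continuous in $\theta$. For Lipschitz $\sigma$,
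$$E_t\sigma-E_\theta\sigma=\int(G_\theta-G_t)\,d\sigma=\int_\theta^t\!\!\int w_z\,d\sigma\,dz. \tag{1}$$
In particular, $\int w_\theta\,d\pi=1$.

**Protocol.** The agents report their types. The principal collects transfers and allocates the asset to at most one agent. The winner observes his income $\pi$, reports an income $\pi'$ in the support of his reported type, and pays a royalty. The principal may then audit him at cost $c\ge0$, learn $\pi$, and charge a penalty. After every report history, the penalty must be nondecreasing and $\phi$-Lipschitz in $\pi$, where $\phi\in[0,1]$. All primitives may differ across agents.

**Mechanisms.** A mechanism is *feasible* if every type obtains nonnegative expected utility and truthful reporting is optimal at both stages, against all single and double deviations. The principal maximizes expected payments less auditing costs. I write $q$ for the allocation rule and $Q(\theta)$ for an agent's interim winning probability.

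## 3. Principal's program

A *contract* is a pair $(\sigma,a)$. The schedule $\sigma:\mathbb R\to\mathbb R$ is nondecreasing, zero to the left of $\Pi$, and constant to the right of $\Pi$. The audit rule $a:\mathbb R\to[0,1]$ is measurable and satisfies
$$\sigma(z)-\sigma(\pi)\le a(\pi)(z-\pi)\qquad\text{for all }\pi<z. \tag{2}$$
A winner who reports $\pi'$ pays the royalty $\phi\sigma(\pi')$ and is audited with probability $a(\pi')$. The penalty is $\phi(\pi-\pi')_+$.

The *cap* at income $K\in[0,\infty]$ has $a(\pi)=\mathbf 1\{\pi<K\}$ and $\sigma'=a$ on $\Pi$. A lottery over caps is identified with the average of the corresponding contracts. A lottery over $K=0$ and $K=\infty$ is a *linear contract*: every report is audited with the same probability $u$, and the royalty rate is $\phi u$.

**Lemma 1 (Reduction).** *The principal's problem is equivalent to choosing $q$ and, for each agent, rents $U(\theta)\ge0$ and contracts $(\sigma_\theta,a_\theta)$ to maximize the sum over agents of*
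$$E\big[Q(\theta)(\theta-cE_\theta a_\theta)-U(\theta)\big], \tag{3}$$
*subject to, for all types $t$ and $\theta$,*
$$U(t)\ge U(\theta)+Q(\theta)\big[t-\theta-\phi(E_t\sigma_\theta-E_\theta\sigma_\theta)\big]. \tag{IC}$$
*Under (IC), $U$ is nondecreasing and Lipschitz, and almost everywhere*
$$U'(\theta)=Q(\theta)\Big(1-\phi\int w_\theta\,d\sigma_\theta\Big). \tag{4}$$

Up to a constant, $\phi\sigma_\theta$ is the expected payment of a truthful winner as a function of his income. A mechanism has *concave* (respectively *linear*) *royalties* if this function is concave (respectively affine) on $\Pi(\theta)$ for almost every winning type.

## 4. Benchmarks

**Cash auctions.** If $\phi=0$ for every agent, contracts play no role and Myerson's (1981) auction is optimal.

**Regular auctions with verification.** Let $\mu(\theta,\pi)=\eta(\theta)w_\theta(\pi)/g_\theta(\pi)$. Since (2) implies $\sigma'\le a$, the payoff (3) is at most
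$$E\Big[Q(\theta)\big(\theta-\eta(\theta)+E_\theta(\phi\mu-c)_+\big)\Big].$$
BP assume that $\phi\mu-c$ is single-crossing from above in each argument and that the coefficient on $Q$ is strictly increasing. Their Theorem 1 shows that a nonincreasing schedule of caps then attains this bound.

With multiplicative noise, $\mu=\eta\pi/\theta$ increases in income. If $G_\theta$ is a mixture of two fixed distributions, $\mu$ vanishes at the lowest income. In both cases, for $c>0$, BP's assumption can hold only if $\phi\mu\le c$ everywhere. Their auction then does no better than a cash auction.

## 5. Solving for an optimal mechanism

### 5.1 Myersonian approach

By (3) and (4), a contract costs $cE_\theta a$ and lowers the marginal rent in proportion to $\int w_\theta\,d\sigma$. For the cap at $K$, the audit probability is $G_\theta(K)$ and this integral is
$$W_\theta(K)=\int_0^K w_\theta\,d\pi.$$
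Let $B_\theta$ be the least concave function on $[0,1]$ with $B_\theta\circ G_\theta\ge W_\theta$. Thus $B_\theta(u)$ is the largest value of $\int w_\theta\,d\sigma$ among lotteries over caps with audit probability $u$. Two caps suffice to attain it. Define the gap $D_\theta=B_\theta\circ G_\theta-W_\theta$.

**Condition C.** The condition holds at $\theta$ if, for almost every $\pi$ and every $z>\pi$,
$$D_\theta(\pi)-D_\theta(z)\le w_\theta(\pi)(z-\pi).$$
It holds for $G$ if it holds at every interior type.

Condition C does not involve $F$, $c$, or $\phi$.

**Lemma 2 (Audit bound).** *Condition C holds at $\theta$ if and only if every contract satisfies*
$$\int w_\theta\,d\sigma\le B_\theta(E_\theta a).$$
*It holds if either $w_\theta/g_\theta$ or $w_\theta/G_\theta$ is nonincreasing on the interior of $\Pi(\theta)$.*

The second ratio is $-\partial_\theta\log G_\theta$. It is nonincreasing whenever incomes increase with the type in the reverse hazard rate order. So **every family with monotone likelihood ratios satisfies Condition C**.

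Given a weight $h\ge0$ on the marginal rent, define the virtual value
$$\psi(\theta,h)=\theta-h+\max_{K\in[0,\infty]}\{\phi hW_\theta(K)-cG_\theta(K)\}. \tag{5}$$
The maximum also equals $\max_{u\in[0,1]}\{\phi hB_\theta(u)-cu\}$. Note that $\psi$ is convex in $h$ and that $\psi(\theta,h)\le\psi(\theta,0)=\theta$.

**Assumption 1.** Each agent is of one of the following kinds.

- **(R) Regular.** At each interior type, either Condition C holds or $\phi\mu-c$ is single-crossing from above in income. At $h=\eta(\theta)$, the maximum in (5) has a nonincreasing selection $K(\theta)$. The function $\psi(\theta,\eta(\theta))$ is strictly increasing.
- **(S) Spreading.** Condition C holds, and the distribution of $\pi-\theta$ under $G_\theta$ is nondecreasing in $\theta$ in the convex order.
- **(M) Mixture.** Condition C holds, and $G_\theta$ is affine in $\theta$.

Different agents may be of different kinds. If an agent is of several kinds, fix one. BP's assumption implies (R), with their cap as $K(\theta)$ and their virtual value as $\psi(\theta,\eta(\theta))$. Kinds (S) and (M) place no restriction on $F$, $c$, or $\phi$.

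For kind (R), let $\mathcal H=\{\eta\}$. For kinds (S) and (M), let $\mathcal H$ consist of the measurable functions $h:\Theta\to[0,\infty)$ with
$$\int_t^{\bar\theta}h\,dF\le\int_t^{\bar\theta}\eta\,dF\qquad\text{for all }t\in\Theta. \tag{6}$$

**Lemma 3 (Payoff bound).** *Under Assumption 1, in every feasible mechanism and for every $h\in\mathcal H$, the payoff (3) is at most $E[Q(\theta)\psi(\theta,h(\theta))]$.*

### 5.2 Optimal mechanism

The tightest of these bounds is
$$\min_{h_1\in\mathcal H_1,\dots,h_N\in\mathcal H_N}\ E\Big[\max_i\psi_i(\theta_i,h_i(\theta_i))_+\Big]. \tag{7}$$
This is a convex problem in one function of one variable per agent.

**Theorem 1 (Optimal mechanism).** *Under Assumption 1, problem (7) has a solution, and its value is the principal's optimal payoff. Given any solution $h^*$, let $\psi_i^*(\theta_i)=\psi_i(\theta_i,h_i^*(\theta_i))$. There is an optimal mechanism with the following properties, almost surely.*

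1. *The asset goes to an agent with the highest $\psi_i^*$ if that value is positive. It is withheld if that value is negative.*
2. *The winner's contract depends only on his own report. It is a lottery over at most two caps, each attaining the maximum in (5) at $h^*(\theta)$. For kind (R), it is the cap $K(\theta)$. For kind (S), it is linear.*
3. *Transfers are determined by (4) and $U(\underline\theta)=0$.*

*If every agent is of kind (R), the mechanism can be made dominant-strategy incentive compatible and dominant-strategy individually rational.*

Under BP's assumption, this is their auction. In general, the solution irons twice. The frontier $B_\theta$ irons over incomes, and (7) irons over types. Where (6) is slack, the marginal rent $U'$ is constant. Unlike in a cash auction, these types need not be pooled: a higher type can win more often and pay higher royalties.

### 5.3 Special cases

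The theorem covers every type distribution in each of the following models.

- **Additive noise:** $\pi=\theta+\varepsilon$, with $\varepsilon$ independent of $\theta$. Here $w_\theta=g_\theta$, so (S) holds whatever the noise density.
- **Multiplicative noise:** $\pi=\theta\varepsilon$, where the distribution function $H$ of $\log\varepsilon$ is log-concave. Here $w_\theta/G_\theta=H'/(\theta H)$, evaluated at $\log(\pi/\theta)$, is nonincreasing. Also $\theta(\varepsilon-1)$ increases in the convex order, so (S) holds.
- **Mixtures** of two distributions ordered by likelihood ratio. Here (M) holds.

Under (S), the proof of Lemma 3 shows that $B_\theta(u)=u$, so
$$\psi(\theta,h)=\theta-h+(\phi h-c)_+.$$
If $\eta$ is nonincreasing, then (R) holds too. A winner pays an uncapped royalty at rate $\phi$ if $\phi\eta(\theta)>c$, and pays only cash otherwise. With one agent, there is a closed form for every $F$.

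**Corollary 1 (Three-item menu).** *Suppose that $N=1$, (S) holds, and $0<\phi<1$. Let $k=c/\phi$ and $m(\theta)=\min\{\theta,k\}-\eta(\theta)$. Choose $t_1\le t_2$ maximizing, respectively,*
$$\int_t^{\bar\theta}\big[(\theta-k)_++(1-\phi)m\big]\,dF\qquad\text{and}\qquad\int_t^{\bar\theta}m\,dF.$$
*The following menu is optimal. Types below $t_1$ do not buy. Types above $t_2$ buy outright at price $(1-\phi)t_1+\phi t_2$. Types in between pay $(1-\phi)t_1$. Of these, types below $k$ receive the asset with probability $1-\phi$, free of royalties. The rest receive it surely, pay royalties at rate $\phi$, and are always audited.*

With competition, two features of BP's auction can be lost.

**Proposition 1 (Irregular types).** *There is a two-agent example with additive noise in which no optimal mechanism is dominant-strategy incentive compatible. In every optimal mechanism, a winner's audit probability is strictly increasing over an interval of types, up to a null set.*

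This contrasts with the equivalence of Bayesian and dominant-strategy implementation in cash auctions (Gershkov et al., 2013). Hu and Li (2026) find a failure of equivalence in an assignment model with verification.

### 5.4 Limits of royalty caps

**Theorem 2 (Necessity).** *Let $N=1$.*

1. *If $G$ violates Condition C, then for $\phi=1$ and some $F$ and $c$, no mechanism with concave royalties is optimal.*
2. *A mechanism with linear royalties is optimal for every $F$, $c$, and $\phi$ if and only if $G$ satisfies (S).*
3. *There are primitives with monotone likelihood ratios for which no mechanism with concave royalties is optimal.*

Lotteries over caps have concave royalties. So part 1 shows that Condition C is needed if caps are to be optimal for all type distributions. Part 3 shows that Condition C alone is not enough. In that example, the principal gains by adding a minimum royalty to the contract of the middle types, which keeps lower types from choosing it.

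### 5.5 Arbitrary primitives

Without Assumption 1, any misreport may matter. Let $\lambda(t,\theta)\ge0$ be a continuous weight on type $t$ reporting $\theta$. Define
$$\Lambda(z)=\iint_{\theta<z<t}[\lambda(t,\theta)-\lambda(\theta,t)]\,d\theta\,dt,$$
$$v_\theta^\lambda=\frac{1}{f(\theta)}\Big[(1-F(\theta)-\Lambda(\theta))w_\theta+\int_\Theta\lambda(t,\theta)(G_\theta-G_t)\,dt\Big],$$
$$\psi^\lambda(\theta)=\theta-\int v_\theta^\lambda\,d\pi+\sup_{(\sigma,a)}\Big\{\phi\int v_\theta^\lambda\,d\sigma-cE_\theta a\Big\}.$$
For $\lambda=0$, Condition C reduces this expression to $\psi(\theta,\eta(\theta))$.

**Theorem 3 (No regularity).** *For all primitives, there is an optimal mechanism in which the winner's contract depends only on his own report. Its payoff is*
$$\inf_{\lambda_1,\dots,\lambda_N}E\Big[\max_i\psi_i^{\lambda_i}(\theta_i)_+\Big].$$

## 6. Conclusion

Royalty caps are an efficient use of audits under the standard likelihood-ratio assumption, even when the local benefit of auditing rises with income. If higher types also have riskier incomes, the cap can be dispensed with, and linear royalties are optimal for every type distribution. Outside the cases in Theorem 1, nonconcave royalties may be needed. I do not have an explicit solution there, nor a full characterization of the income distributions for which caps are optimal under every type distribution.

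## Appendix A. Proofs

### A.1 Proof of Lemma 1

Fix a feasible mechanism and a report $\theta$ with $Q(\theta)>0$. Condition on this report and on winning. Let $a_\theta(\pi')$ be the audit probability after the report $\pi'\in\Pi(\theta)$, and set $a_\theta=1$ elsewhere. For $\pi\in\Pi$, let $s(\pi)$ be the infimum, over income reports, of the expected royalty plus penalty when income is $\pi$.

The function $s$ is nondecreasing and $\phi$-Lipschitz, and truth attains the infimum on $\Pi(\theta)$. A winner with income $z>\pi$ may report $\pi\in\Pi(\theta)$, so $s(z)\le s(\pi)+\phi a_\theta(\pi)(z-\pi)$. Thus $s$ equals a constant plus $\phi\sigma_\theta$ for a contract $(\sigma_\theta,a_\theta)$. Take $\sigma_\theta=0$ if $\phi=0$ or $Q(\theta)=0$. The right side of (IC) is the supremum of type $t$'s payoffs from reporting $\theta$, and (3) is surplus minus rent.

Conversely, given contracts and rents satisfying (IC), charge the transfer $Q(\theta)(\theta-\phi E_\theta\sigma_\theta)-U(\theta)$. By (2) and monotonicity, every income report costs a winner with income $\pi$ at least $\phi\sigma_\theta(\pi)$ in expectation. Truth costs exactly this amount. So (IC) deters all deviations.

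Finally, $0\le E_t\sigma-E_\theta\sigma\le t-\theta$ for $t>\theta$. Hence (IC) makes $U$ nondecreasing and $1$-Lipschitz. The right side of (IC) is differentiable in $t$ and touches $U$ from below at $t=\theta$, which gives (4). ∎

**Null sets.** The interim probabilities $Q_i$ can be reset freely on null sets of types. If exactly one agent reports such a type, give him the asset with the desired probability and give it to no one else. If several do, withhold it. No other interim probability changes.

### A.2 A decomposition of contracts

**Lemma 4.** *Let $v$ be a bounded Borel function with compact support, and let $\gamma$ be a finite atomless measure. Suppose that for almost every $\alpha$ and every $z>\alpha$,*
$$\int_\alpha^z(v(\pi)-v(\alpha))\,d\pi\le\gamma((\alpha,z)). \tag{8}$$
*Then every contract satisfies $\int v\,d\sigma\le\int a\,d\gamma$.*

*Proof.* Off the support of $v$, (8) holds for every $\alpha$ by continuity. On a Borel null subset of the support containing the remaining exceptions, redefine $v$ to equal $\sup v$. Now (8) holds for every $\alpha$. Since $\sigma$ is Lipschitz, $\int v\,d\sigma$ is unchanged.

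For $\ell\in[0,1]$, let
$$M(\ell,\pi)=\max_{z\ge\pi}\{\sigma(z)-\ell(z-\pi)\},$$
and let $\beta_\ell(\pi)$ be the smallest maximizer. The function $M(\cdot,\pi)$ is convex and Lipschitz, with subgradient $\pi-\beta_\ell(\pi)$. Moreover, $M(0,\pi)=\max\sigma$ and $M(1,\pi)=\sigma(\pi)$. Hence
$$\sigma(\pi)=\max\sigma-\int_0^1(\beta_\ell(\pi)-\pi)\,d\ell. \tag{9}$$

For $\ell>0$, the set $O_\ell=\{\pi:M(\ell,\pi)>\sigma(\pi)\}$ is open and bounded. By (2), it is contained in $\{a>\ell\}$. The point $\beta_\ell(\pi)$ lies outside $O_\ell$, while $[\pi,\beta_\ell(\pi))\subset O_\ell$. So $\beta_\ell(\pi)-\pi$ equals $\beta-\pi$ on each component $(\alpha,\beta)$ of $O_\ell$, and is zero off $O_\ell$.

For smooth, compactly supported $\xi$, substitute (9) into $\int\xi\,d\sigma=-\int\xi'\sigma\,d\pi$ and integrate by parts on each component:
$$\int\xi\,d\sigma=\int_0^1\sum_{(\alpha,\beta)}\int_\alpha^\beta(\xi(\pi)-\xi(\alpha))\,d\pi\,d\ell.$$
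The components starting at or after any point $x$ have total length at most $(\max\Pi-x)_+$. Both sides therefore integrate $\xi$ against locally finite signed measures, and the identity extends to $\xi=v$. By (8),
$$\int v\,d\sigma\le\int_0^1\gamma(O_\ell)\,d\ell\le\int_0^1\gamma(\{a>\ell\})\,d\ell=\int a\,d\gamma.\qquad∎$$

### A.3 Proof of Lemma 2

Drop the subscript $\theta$. On each component $(l,r)$ of $\{D>0\}$, the function $B$ is affine over $[G(l),G(r)]$, with some slope $k>0$. Condition C is automatic at points where $D=0$. At a point $\alpha\in(l,r)$, it suffices to check $z\le r$, since $D(r)=0$. For such $z$, the condition reads
$$\int_\alpha^z(w(\pi)-w(\alpha))\,d\pi\le k(G(z)-G(\alpha)). \tag{10}$$

**Sufficiency.** Condition C is (8) with $v=w$ and $d\gamma=B'(G)\,dG$. Lemma 4 gives $\int w\,d\sigma\le E[aB'(G)]$. Since $B'$ is nonincreasing and $0\le a\le1$, this is at most $\int_0^{Ea}B'(u)\,du=B(Ea)$.

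**Necessity.** If Condition C fails, then (10) fails for some $l<\alpha<z\le r$ with $\alpha$ a Lebesgue point of $w$. Start from the equal lottery over the caps $l$ and $r$. For this contract, $\int w\,d\sigma-kEa=\max_u\{B(u)-ku\}$, and $\sigma'=a=1/2$ on $(l,r)$.

For small $\varepsilon>0$, let $d=2\varepsilon(z-\alpha)/(1+2\varepsilon)$. Change the slope to $0$ on $(\alpha,\alpha+d)$ and to $1/2+\varepsilon$ on $(\alpha+d,z)$. Raise $a$ to $1/2+\varepsilon$ on $(\alpha,z)$.

The schedule falls on $(\alpha,z)$ and is unchanged elsewhere, so (2) still holds for reports outside that interval. It holds inside because no later slope exceeds $1/2+\varepsilon$. The change in $\int w\,d\sigma-kEa$ is
$$\varepsilon\Big[\int_\alpha^z(w(\pi)-w(\alpha))\,d\pi-k(G(z)-G(\alpha))\Big]+o(\varepsilon).$$
So some contract with piecewise constant $a$ satisfies
$$\int w\,d\sigma-kEa>\max_u\{B(u)-ku\}. \tag{11}$$
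In particular, $\int w\,d\sigma>B(Ea)$.

**Sufficient conditions.** If $w/g$ is nonincreasing, then $D=0$. Suppose instead that $w/G$ is nonincreasing. For $l<\alpha<\pi<z\le r$,
$$w(\pi)-w(\alpha)\le w(\pi)\Big(1-\frac{G(\alpha)}{G(\pi)}\Big)\le w(\pi)\frac{G(z)-G(\alpha)}{G(z)}.$$
Also,
$$\int_\alpha^zw\,d\pi\le\int_l^zw\,d\pi=k(G(z)-G(l))-D(z)\le kG(z).$$
Together these give (10). ∎

### A.4 Proof of Lemma 3

For kind (R), use $EU\ge E[\eta U']$ and (4). Then apply Lemma 2 at types where Condition C holds. At single-crossing types, use $\sigma'\le a$ and observe that the maximum in (5) equals $E_\theta(\phi\mu-c)_+$.

**Double deviations.** For kinds (S) and (M), I claim that every contract satisfies
$$E_t\sigma-E_\theta\sigma\le(t-\theta)B_\theta(E_\theta a)\qquad\text{for interior }\theta\text{ and }t>\theta. \tag{12}$$
Under (M), $G_\theta-G_t=(t-\theta)w_\theta$, so this is Lemma 2.

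Under (S), the function $\theta\mapsto E_\theta(x+\theta-\pi)_+$ is nondecreasing for every $x$. Its derivative is
$$G_\theta(x+\theta)-W_\theta(x+\theta). \tag{13}$$
Hence $W_\theta\le G_\theta$, and so $B_\theta(u)=u$. By Condition C and Fubini's theorem, almost every $\alpha$ has the following property. For almost every type $\tau$ and all $x>\alpha$,
$$G_\tau(x)-G_\tau(\alpha)-\int_\alpha^x(w_\tau(\pi)-w_\tau(\alpha))\,d\pi\ge0. \tag{14}$$

Fix such an $\alpha$, fix $z>\alpha$, and let $\delta=t-\theta$. Define
$$P(\tau,x)=\int_\alpha^{\max\{x,\alpha\}}(G_\tau(\pi)-G_\tau(\alpha))\,d\pi.$$
Along $x=z+\tau-t$, this function is Lipschitz in $\tau$. It is zero while $x\le\alpha$. Afterwards, its derivative is almost everywhere the left side of (14). Therefore
$$P(t,z)\ge P(\theta,z-\delta)\ge P(\theta,z)-\delta(G_\theta(z)-G_\theta(\alpha)).$$
This is (8) with $v=G_\theta-G_t$ and $d\gamma=\delta\,dG_\theta$. Lemma 4 and (1) give (12).

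**Rents.** Let $u(\theta)=E_\theta a_\theta$ and $y=Q(1-\phi B_\theta(u))$. By (IC) and (12),
$$U(t)\ge U(\theta)+y(\theta)(t-\theta)\qquad\text{for interior }\theta\text{ and }t>\theta.$$
Let $\check U$ be the greatest convex minorant of $U$. It is nonnegative, nondecreasing, and Lipschitz, and it agrees with $U$ at the endpoints.

I claim that $\check U'\ge y$ almost everywhere. At an interior contact point where both functions are differentiable, $\check U'=U'\ge y$. At a noncontact point $\theta$, let $t$ be the next contact point. Then
$$\check U'(\theta)(t-\theta)=U(t)-\check U(\theta)\ge y(\theta)(t-\theta).$$
This proves the claim. It follows that
$$EU\ge E\check U\ge E[\eta\check U']\ge E[h\check U']\ge E[hy]. \tag{15}$$
The third inequality uses (6) and the fact that $\check U'$ is nonnegative and nondecreasing. If it is an equality, $\check U'$ is constant on every open interval where (6) is strict. Substituting (15) into (3) and maximizing over $u$ proves the lemma. ∎

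### A.5 Proof of Theorem 1

I use two standard results.

- **Komlós (1967).** An $L^1$-bounded sequence has a subsequence such that the Cesàro means of every further subsequence converge almost everywhere to one integrable function.
- **Fan (1953).** Let $X$ be compact and convex, and let $Y$ be convex. If a real function $L$ is concave and upper semicontinuous in $x\in X$ and convex in $y\in Y$, then $\max_x\inf_yL=\inf_y\max_xL$.

By Lemma 3, the value of (7) bounds the principal's payoff. It remains to attain it.

**A saddle point.** Apply Komlós's theorem to a minimizing sequence for (7). The limit satisfies (6) by Fatou's lemma. It is a minimizer by convexity and bounded convergence.

Let $X$ consist of the allocation rules $q$ together with functions $A_i$ on $\Theta_i$ satisfying $0\le A_i\le Q_i$. This set is convex and weakly compact in $L^2$. For each agent, put $u=A/Q$, with $0/0=0$, and $y=Q(1-\phi B_\theta(u))$. Define
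$$L(q,A;h)=\sum_iE[Q_i\theta_i-c_iA_i-h_iy_i].$$
This function is affine in $h$. It is concave in $(q,A)$, because $QB_\theta(A/Q)$ is. It is norm-continuous in $(q,A)$ by dominated convergence, and hence weakly upper semicontinuous. Its maximum over $X$ is the objective in (7).

By Fan's theorem, any minimizer $h^*$ is part of a saddle point $(q,A;h^*)$. Since $(q,A)$ maximizes $L(\cdot\,;h^*)$, the rule $q$ satisfies part 1. Moreover, $u$ maximizes $\phi h^*B_\theta(u)-cu$ almost everywhere on $\{Q>0\}$.

Fix an agent, and let $Z$ be the maximum of zero and his opponents' virtual values. For almost every $\theta$,
$$\Pr(Z<\psi^*(\theta))\le Q(\theta)\le\Pr(Z\le\psi^*(\theta)). \tag{16}$$
I construct contracts and rents that satisfy (IC) and make (3) equal to this agent's term in $L$.

**Kinds (S) and (M).** Let $\bar y(t)=\operatorname{ess\,sup}_{\theta\le t}y(\theta)$, with $\bar y(\underline\theta)=0$. Then $\bar y$ is nondecreasing and $y\le\bar y$ almost everywhere.

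Take a partition $t_0<\dots<t_n$ of $\Theta$ and $\varepsilon>0$. For $1\le j<n$, spread the mass $\int_{t_j}^{t_{j+1}}\eta\,dF$ uniformly over the nonnull set $\{\theta\le t_j:y(\theta)\ge\bar y(t_j)-\varepsilon\}$. Write the resulting measure as $h\,dF$. Mass has only been moved down or discarded, so $h\in\mathcal H$. Refining the partition and letting $\varepsilon\to0$ shows that $\sup_{h\in\mathcal H}E[hy]\ge E[\eta\bar y]$.

At the saddle point, $h^*$ attains this supremum. Thus
$$E[h^*y]\ge E[\eta\bar y]\ge E[h^*\bar y]\ge E[h^*y]. \tag{17}$$
All terms are equal, so $y=\bar y$ almost everywhere on $\{h^*>0\}$.

If $h^*(\theta)=0$, then $\psi^*(\theta)=\theta$ strictly exceeds the virtual value of every lower type. By (16) and $y\le Q$, we get $Q\ge\bar y\ge y$ almost everywhere on $\{h^*=0\}$. On that set, lower $u$ until $y=\bar y$. This is possible because $B_\theta$ is continuous and $B_\theta(0)=0$. It does not reduce $L(\cdot\,;h^*)$, so $u$ remains a maximizer. It also leaves $E[h^*y]$ unchanged.

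Now set $U(t)=\int_{\underline\theta}^t\bar y$. Give type $\theta$ a lottery over at most two caps with audit probability $u(\theta)$ that attains $B_\theta(u(\theta))$. Under (S), use the linear contract. In either case, $E_t\sigma_\theta$ is affine in $t$ with slope $B_\theta(u(\theta))$. The right side of (IC) is therefore $U(\theta)+\bar y(\theta)(t-\theta)$, which is a supporting line of the convex function $U$.

On the null set where $y\ne\bar y$, reset $Q=\bar y$ and charge no royalty. Then (IC) holds everywhere. By (17), $EU=E[\eta\bar y]=E[h^*y]$, as required.

**Kind (R).** This step is BP's argument. Since $\psi^*$ is strictly increasing, (16) gives $Q(\theta)=\Pr(Z<\psi^*(\theta))$ almost everywhere. Reset $Q$ so that this holds everywhere. Assign the cap $K(\theta)$, and define $U$ by (4) and $U(\underline\theta)=0$. Then (3) equals $E[Q\psi^*]$. By (1), the slack in (IC) is
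$$\int_\theta^t\Big[Q(z)\big(1-\phi W_z(K(z))\big)-Q(\theta)\big(1-\phi W_z(K(\theta))\big)\Big]dz.$$
This is nonnegative because $Q$ is nondecreasing and $K$ is nonincreasing.

If every agent is of kind (R), take $q_i=\mathbf 1\{\psi_i^*>Z_i\}$. Apply the same construction separately at each profile of opponents' reports. This gives the dominant-strategy properties. ∎

### A.6 Proof of Corollary 1

By Theorem 1, it suffices to consider linear contracts. With $y=Q(1-\phi u)$, the problem is to maximize
$$E[Q(\theta-k)+y(k-\eta)]$$
over nondecreasing $y$, subject to $y\le Q\le y_1:=\min\{1,y/(1-\phi)\}$. The best choice is $Q=y$ below $k$ and $Q=y_1$ above $k$.

Write $y=(1-\phi)y_1+\phi y_2$. Both $y_1$ and $y_2$ are nondecreasing, with values in $[0,1]$. The objective becomes
$$E\big[y_1\big((\theta-k)_++(1-\phi)m\big)\big]+\phi E[y_2m].$$
The two terms are maximized by $y_j=\mathbf 1\{\theta\ge t_j\}$. One can choose $t_1\le t_2$ because $\int_t^{\bar\theta}(\theta-k)_+\,dF$ is nonincreasing in $t$. These choices give the stated menu. ∎

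### A.7 Proof of Proposition 1

Let the noise be uniform on $[-1,1]$. Agent 2 has $\phi_2=0$ and a type uniform on $[1,5]$. With $h_2=\eta_2$, his virtual value is uniform on $[-3,5]$. Agent 1 has $\phi=1/2$ and density $4/(3\theta^2)$ on $[1,4]$, so $\eta=\theta-\theta^2/4$.

For $k\in[3/4,1]$, let $t_k=2+2\sqrt{1-k}$, the larger root of $\eta=k$. The integral $\int_1^{t_k}(\eta-k)\,dF$ is positive at $k=3/4$ and negative at $k=1$. Choose $k$ to make it zero, and set $c=k/2$.

Let $h=k$ on $[1,t_k]$ and $h=\eta$ above $t_k$. On $(1,t_k)$, the difference $\eta-k$ is first negative and then positive. So (6) holds, strictly on $(1,t_k)$. The virtual value $\psi=\theta-h$ is positive and strictly increasing.

Allocating to the higher virtual value gives $Q=(\psi+3)/8$, which lies in $(3/8,3/4)$ on $[1,t_k]$. There, use the linear contract with $Q(1-u/2)=3/8$. Above $t_k$, use $u=0$. Then $y$ is nondecreasing and $E[\eta y]=E[hy]$, so this mechanism attains the bound in Lemma 3.

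Every optimal mechanism therefore has the same allocation almost surely, and has equality throughout (15). Hence $Q(1-u/2)$ is almost everywhere a positive constant on $(1,t_k)$. As $Q$ is strictly increasing, so is $u$.

Suppose that an optimal mechanism is dominant-strategy incentive compatible. Then (15) applies conditionally on each $\theta_2$, after subtracting the lowest type's conditional rent from $U$. Its first and last terms average to those of the unconditional chain, which are equal. So for almost every $\theta_2$, the conditional value of $y$ is almost everywhere constant on $(1,t_k)$.

But for a nonnull set of $\theta_2$, the allocation jumps from $0$ to $1$ inside this interval. There $y$ rises from $0$ to at least $1/2$, a contradiction. ∎

### A.8 Proof of Theorem 2

**Parts 1 and 2.** The "if" direction of part 2 is in Theorem 1. For the remaining claims, set $\phi=1$ and distinguish two cases.

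- Condition C fails at an interior type $\theta$. Take $k$ and $(\sigma,a)$ from (11), let $M_t=\max_K\{W_t(K)-kG_t(K)\}$, and call concave royalties *restricted*.
- Condition C holds but (S) fails. By (13), $W_\theta(K)>G_\theta(K)$ for some interior $\theta$ and some $K$. Let $(\sigma,a)$ be this cap, let $k=1$ and $M_t=0$, and call linear royalties *restricted*.

In both cases, $M_t$ is continuous and nonnegative, and
$$M^+:=\int w_\theta\,d\sigma-kE_\theta a>M_\theta.$$
By contrast, a contract $(\tilde\sigma,\tilde a)$ that is restricted on $\Pi(t)$ satisfies
$$\int w_t\,d\tilde\sigma-kE_t\tilde a\le\int(w_t-kg_t)\tilde\sigma'\,d\pi\le M_t. \tag{18}$$

For small $\delta\in(0,\theta)$, let $\theta'=\theta+\delta$ and $c=k\delta$. Let $F_n$ be admissible type distributions converging weakly to equal masses at $\theta$ and $\theta'$.

Put $\Delta=E_{\theta'}\sigma-E_\theta\sigma>0$ and fix $\varepsilon\in(0,\Delta)$. Offer $(\sigma,a)$ at the price $\theta-E_\theta\sigma-\varepsilon$, and offer an outright sale at the price $\theta+\Delta-2\varepsilon$. Types near $\theta$ strictly prefer the first offer, and types near $\theta'$ strictly prefer the second. Letting $n\to\infty$ and then $\varepsilon\to0$, the limit inferior of the optimal payoff is at least
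$$\theta+\tfrac12(\Delta-cE_\theta a)=\theta+\tfrac12\delta M^++o(\delta).$$

Now take any sequence of mechanisms with restricted royalties. The principal's payoff from each type is at most $\bar\theta$. Choose shrinking neighborhoods of $\theta$ and $\theta'$ whose masses tend to $1/2$. In them, choose types $t_n$ and $t_n'$ that have restricted contracts and yield at least their neighborhood's average payoff.

Let $Q_n$ and $(\sigma_n,a_n)$ be assigned to $t_n$. Use $U(t_n)\ge0$ and the constraint that $t_n'$ not report $t_n$. Up to a term that vanishes as $n\to\infty$, the payoff is at most
$$\tfrac12\theta'+\tfrac12Q_n\Big[\theta-\delta+\int(G_\theta-G_{\theta'})\,d\sigma_n-k\delta E_{t_n}a_n\Big].$$
We have $\|G_\theta-G_{\theta'}-\delta w_\theta\|_1=o(\delta)$ and $w_{t_n}\to w_\theta$ in $L^1$. By (18), the limit superior of the payoff is at most $\theta+\frac12\delta M_\theta+o(\delta)$. So restricted royalties are strictly suboptimal for small $\delta$ and large $n$. Linear royalties are concave, so this proves both parts.

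**Part 3.** Set $\phi=1$ and $c=2$. In the $n$th instance, income is $n+x$, with $x\in[0,6]$. Consider three distributions of $x$:

- $L$ is the point mass at $0$;
- $M$ puts equal masses at $1$ and $5$;
- $H$ is the point mass at $6$.

Choose continuous positive densities $g_n$ on $[0,6]$ converging weakly to $M$. Take the densities proportional to $e^{\tau x}g_n(x)$, for $|\tau|\le\tau_n$, and index them by their mean incomes. This family satisfies the assumptions of Section 2 and has monotone likelihood ratios. Choose $\tau_n$ so large that its extreme members converge to $L$ and $H$.

Let $F_n$ put masses tending to $7/11$, $2/11$, and $2/11$ on neighborhoods of $\tau=-\tau_n$, $0$, and $\tau_n$. Make the neighborhoods so small that the three limits hold along any sequences chosen from them.

Define the *loss* as expected income minus the principal's payoff. It is the expectation of the nonnegative quantity $(1-Q)\theta+U+cQE_\theta a_\theta$.

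Consider the following menu. Each item delivers the asset surely.

| Item | Total payment minus $n$ | Audit probability |
|---|---|---|
| $L$ | $\frac23x-\varepsilon$ | $2/3$ |
| $M$ | $(\min\{x,5-2\varepsilon\}-1)_+-\varepsilon/2$ | $\mathbf 1\{x<5-2\varepsilon\}$ |
| $H$ | $4-3\varepsilon$ | $0$ |

Every type participates. For small $\varepsilon$, each limit distribution strictly prefers its own item. As $n\to\infty$ and then $\varepsilon\to0$, the rents tend to $0,1,2$ and the auditing costs tend to $4/3,1,0$. Eleven times the loss tends to $52/3$.

Now take a sequence of mechanisms with concave royalties and bounded losses. From each neighborhood, choose a type with concave royalties whose loss is at most the neighborhood's average. Since $\theta\ge n$, the winning probabilities of these types tend to one. Along a subsequence, their rents, audit probabilities, and schedules converge, the last uniformly in $x$. Denote the limits by $U_j$, $u_j$, and $\sigma_j$.

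Let $s_1\ge s_2\ge s_3$ be the average slopes of $\sigma_M$ on $[0,1]$, $[1,5]$, and $[5,6]$. By (2),
$$u_M\ge(s_2+s_3)/2\qquad\text{and}\qquad\sigma_L(x)\le u_Lx.$$
Put $b=3-U_M+U_L$. The constraints that $M$ not report $L$, that $L$ not report $M$, and that $H$ not report $M$ give, respectively,
$$b\le3u_L,\qquad b\ge s_1+2s_2\ge3s_2,\qquad U_H\ge U_M+3-2s_2-s_3.$$
Also $U_M\ge3-b$. In the limit, eleven times the loss is therefore at least
$$14u_L+4u_M+2U_M+2U_H\ge18+\tfrac23b-2s_2\ge18.$$
Since $18>52/3$, concave royalties are strictly suboptimal for large $n$. ∎

### A.9 Proof of Theorem 3

By Lemma 1, we may take $U(\underline\theta)=0$. For each agent, use the variables $R(\theta,\pi)=Q\sigma_\theta'(\pi)$ and $A(\theta,\pi)=Qa_\theta(\pi)$ on $\Theta\times\Pi$. Require $0\le R,A\le Q$ and, for each rational $z\in\Pi$,
$$\int_\pi^zR(\theta,x)\,dx\le(z-\pi)A(\theta,\pi)\qquad\text{for almost every }(\theta,\pi)\text{ with }\pi<z.$$
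Together with $q$, these variables form a convex, weak\*-compact set in $L^\infty$. Each element defines a contract for almost every type, after setting $a_\theta=1$ off $\Pi$ and on a null set of incomes.

Let $y(\theta)=\int w_\theta(Q-\phi R)\,d\pi$. The payoff (3) is $E[Q\theta-cE_\theta A-\eta y]$, and the slack in (IC) is
$$S(t,\theta)=\int_\theta^ty(z)\,dz-\int(G_\theta-G_t)\big(Q(\theta)-\phi R(\theta,\cdot)\big)\,d\pi.$$
Add $\iint\lambda S\,dt\,d\theta$ to each agent's term. The resulting Lagrangian is affine in $\lambda$. It is affine and weak\*-continuous in $(q,R,A)$. By Fubini's theorem, it is the sum over agents of
$$E\Big[Q(\theta)\Big(\theta-\int v_\theta^\lambda\,d\pi+\phi\int v_\theta^\lambda\,d\sigma_\theta-cE_\theta a_\theta\Big)\Big].$$
Its maximum is $E[\max_i\psi_i^{\lambda_i}(\theta_i)_+]$. Indeed, nearly optimal contracts can be selected measurably from a countable family that is $L^1$-dense in the pairs $(\sigma',a)$ on $\Pi$.

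The infimum of the Lagrangian over $\lambda$ is the payoff if $S\ge0$ almost everywhere for every agent, and is $-\infty$ otherwise. Fan's theorem thus shows that the stated value bounds every feasible payoff. It also provides a point that attains this value and has $S\ge0$ almost everywhere.

By continuity in $t$, at this point (IC) holds for all $t$ and all $\theta$ outside a null set. For each exceptional $\theta$, choose nonexceptional types $\theta_n\to\theta$ along which $Q(\theta_n)$ converges and $\sigma_{\theta_n}$ converges uniformly. Assign these limits to $\theta$, with $a_\theta=1$. Then (IC) holds everywhere and the payoff is unchanged. Lemma 1 completes the proof. ∎

## References

Augias, V. (2026). "Ironing without Concavity." arXiv:2612.15823.

Ball, I., and T. Pekkarinen (2024). "On Regularity and Normalization in Sequential Screening." *Economics Letters*.

Ball, I., and T. Pekkarinen (2026). "Optimal Auction Design with Contingent Payments and Costly Verification." arXiv:2403.19945, version of 16 April 2026.

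Border, K., and J. Sobel (1987). "Samurai Accountant: A Theory of Auditing and Plunder." *Review of Economic Studies* 54.

Cai, Y., N. Devanur, and S. M. Weinberg (2016). "A Duality-Based Unified Approach to Bayesian Mechanism Design." *Proceedings of STOC*; arXiv:1812.01577.

Courty, P., and H. Li (2000). "Sequential Screening." *Review of Economic Studies* 67.

Eső, P., and B. Szentes (2007). "Optimal Information Disclosure in Auctions and the Handicap Auction." *Review of Economic Studies* 74.

Fan, K. (1953). "Minimax Theorems." *Proceedings of the National Academy of Sciences* 39.

Gershkov, A., J. Goeree, A. Kushnir, B. Moldovanu, and X. Shi (2013). "On the Equivalence of Bayesian and Dominant Strategy Implementation." *Econometrica* 81.

Hu, G., and Y. Li (2026). "Vertical Assignment with Costly Verification." arXiv:2612.01204.

Komlós, J. (1967). "A Generalization of a Problem of Steinhaus." *Acta Mathematica Academiae Scientiarum Hungaricae* 18.

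Krähmer, D., and R. Strausz (2017). "Sequential versus Static Screening: An Equivalence Result." *Games and Economic Behavior* 106.

Krähmer, D., and R. Strausz (2025). "Unidirectional Incentive Compatibility." *Journal of Economic Theory*, article 106051.

Li, H., and X. Shi (2025). "Stochastic Sequential Screening." University of Toronto Working Paper 793.

Moore, J. (1984). "Global Incentive Constraints in Auction Design." *Econometrica* 52.

Myerson, R. (1981). "Optimal Auction Design." *Mathematics of Operations Research* 6.

Riesz, F. (1932). "Sur un théorème de maximum de MM. Hardy et Littlewood." *Journal of the London Mathematical Society* 7.

Sánchez, I., and J. Sobel (1993). "Hierarchical Design and Enforcement of Income Tax Policies." *Journal of Public Economics* 51.

Toikka, J. (2011). "Ironing without Control." *Journal of Economic Theory* 146.

Townsend, R. (1979). "Optimal Contracts and Competitive Markets with Costly State Verification." *Journal of Economic Theory* 21.
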